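\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\widehat u}

\begin{document}

\title[Terraces without non-degeneracy]{Convergence to propagating terraces for time-periodic reaction-diffusion equations without non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study front-like solutions of $u_t=u_{xx}+f(t,u)$ on $\R$, where $f$ is periodic in $t$ and $C^1$ in $u$. Ding and Matano proved that solutions starting between two Heaviside functions converge to the minimal propagating terrace if $f$ satisfies a non-degeneracy condition. We remove this condition entirely, and we also allow infinitely many platforms. Convergence extends to wider classes of data under hypotheses that concern only the two extreme states. For instance, it holds for all front-like data when these two states are linearly stable. The main tool is a Liouville theorem for steepest waves which requires no stability of their limits. Lastly, we construct an equation with two asymptotically stable states joined by a continuum of different standing waves. Thus, in contrast with the autonomous case, asymptotic stability of the extreme states does not imply convergence to the minimal terrace for all front-like data.
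\end{abstract}

\maketitle

\section{Introduction and main results}

We study the initial value problem
\begin{equation}\label{E}
u_t=u_{xx}+f(t,u)\quad(t>0,\ x\in\R),\qquad u(0,\cdot)=u_0,
\end{equation}
with $u_0$ bounded and piecewise continuous. The function $f:\R^2\to\R$ is locally H\"older continuous and $T$-periodic in $t$, its derivative $f_u$ exists and is continuous, and $f(t,0)\equiv0$. We suppose that the equation
\begin{equation}\label{ODE}
h'=f(t,h)
\end{equation}
has a positive $T$-periodic solution $p$. These are the standing hypotheses of Ding and Matano \cite{DM}. The data of interest are front-like: they pass from about $p(0)$ on the far left to about $0$ on the far right.

For bistable and ignition nonlinearities, such solutions are described by one periodic traveling wave \cite{ABC,Con,SS}. For general $f$ one wave is not enough. Fife and McLeod \cite{FM,FM2} found, in the autonomous case, that the solution may split into a stack of waves. Ducrot, Giletti and Matano \cite{DGM} called this stack a propagating terrace and obtained it in spatially periodic media as the limit of solutions with Heaviside data; see also \cite{GM}, and \cite{GR} for non-degenerate equations in higher dimensions. For $f=f(u)$, Pol\'a\v cik \cite{Po} proved convergence without any non-degeneracy by a phase plane method. His results cover data equal to $p$ and $0$ near $\mp\infty$, and all front-like data when $0$ and $p$ are stable.

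There is no phase plane when $f$ depends on $t$. Convergence from Heaviside data was proved in \cite{WW,DM}. For other data and general $f$, the best results we know are the following ones from \cite{DM}, whose arXiv numbering we use. Suppose that a minimal terrace exists.
\begin{itemize}
\item[(A)] If $u_0$ lies between two Heaviside functions, every limit of $u$ is a platform, a wave, or a heteroclinic connection between two different waves with the same speed (Theorem 1.11).
\item[(B)] Such solutions converge to the minimal terrace under the following condition. On each side from which a periodic solution $q$ of \eqref{ODE} is stable, $f_u(t,u)\le g(t)$ for $u$ near $q(t)$, with $g$ periodic and $\int_0^Tg\le0$ (Theorem 1.16).
\item[(C)] General front-like data converge if $0$, $p$ and every periodic solution between them that is stable from one side are linearly stable, and $f_u$ is Lipschitz in $u$ (Theorem 1.19).
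\end{itemize}
The condition in (B) can fail for analytic $f$. It fails, for example, if $f=u^2\cos t-u^3$ near $u=0$. Whether it is needed, and whether the heteroclinic alternative in (A) can occur, was left open in \cite{DM}.

We show that the condition is not needed and that this alternative never occurs. In (C) we remove the Lipschitz hypothesis and all assumptions on the intermediate states. We also show by an example that linear stability of $0$ and $p$ in (C) cannot be replaced by asymptotic stability.

\subsection{Waves and terraces: definitions}
An entire solution $U(t,x)=\Phi(t,x-ct)$ is a \textbf{wave} with speed $c$ and profile $\Phi$ if $\Phi$ is $T$-periodic in $t$ and, uniformly in $t$,
\[
\Phi(t,-\infty)=q_+(t)>q_-(t)=\Phi(t,+\infty)
\]
for two $T$-periodic solutions $q_\pm$ of \eqref{ODE}. We say that $U$ connects $q_-$ to $q_+$. It is \textbf{decreasing} if $U_x<0$, and \textbf{standing} if $c=0$. Translates are always taken in space.

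\begin{definition}\label{steep}
A function $v_1$ on $\R$ is \textbf{steeper} than $v_2$ if there are no $a\in\R$ and $x_1<x_2$ such that
\[
v_1(x_1)<v_2(x_1+a)\quad\text{and}\quad v_1(x_2)>v_2(x_2+a).
\]
For entire solutions this is required at every time. A decreasing wave is \textbf{steepest} if it is steeper than every wave with the same limits and the same speed.
\end{definition}

\begin{definition}[\cite{DGM,DM}]
A \textbf{propagating terrace} consists of periodic solutions $p=p_0>\dots>p_N=0$ of \eqref{ODE}, its \textbf{platforms}, and of waves $U_i$ connecting $p_i$ to $p_{i-1}$ with speeds $c_1\le\dots\le c_N$. It is \textbf{minimal} if its platforms are platforms of every terrace and each $U_i$ is steeper than every wave with the same limits.
\end{definition}

For a bounded solution $u$, let $\Omega(u)$ be the set of locally uniform limits of sequences $u(t+k_jT,x+x_j)$, with integers $k_j\to\infty$ and arbitrary $x_j\in\R$. Let $\hu$ be the solution with initial value $p(0)\mathbf 1_{(-\infty,0]}$. Borrowing a term from \cite{Po}, we call
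\[
\M:=\Omega(\hu)
\]
the \textbf{minimal system of waves}. By \cite{DM} (see Proposition \ref{known}), it consists of periodic solutions of \eqref{ODE} and steepest waves. If a minimal terrace exists, $\M$ is made of its platforms and the translates of its waves. In general $\M$ may contain infinitely many platforms.

\subsection{Convergence to the minimal terrace}
For $q\in\{0,p\}$ put
\[
\mu^q=\frac1T\int_0^Tf_u(t,q(t))\,dt,
\]
and let $I^q$ be the interval of initial values $h(0)$ for which the solution of \eqref{ODE} satisfies $h(t)-q(t)\to0$. If $\M$ contains a wave with lower limit $0$, we call it the \textbf{lowest wave} and denote its speed by $c^0$. The \textbf{highest wave} and its speed $c^p$ are defined likewise. For a minimal terrace, $c^0=c_N$ and $c^p=c_1$. The lowest wave exists whenever $I^0$ contains a positive number (Section \ref{sec-H}).

On the right we allow any one of the following behaviors.
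\begin{itemize}
\item[\bf(R1)] $u_0\ge0$, and $u_0(x)=0$ for large $x$.
\item[\bf(R2)] $u_0\ge0$, the lowest wave exists, and $u_0(x)=O(e^{-\lambda x})$ as $x\to\infty$ for some $\lambda>0$ with $\lambda^2-c^0\lambda+\mu^0<0$.
\item[\bf(R3)] $\mu^0<0$, and $\inf u_0$ and $\limsup_{x\to\infty}u_0(x)$ belong to $I^0$.
\item[\bf(R4)] $u_0\ge0$, $I^0$ contains a positive number, $c^0<0$, and $\limsup_{x\to\infty}u_0(x)\in I^0$.
\end{itemize}
The reflection
\begin{equation}\label{reflect}
u(t,x)\mapsto p(t)-u(t,-x),\qquad f(t,u)\mapsto f(t,p(t))-f(t,p(t)-u)
\end{equation}
preserves the standing hypotheses, exchanges $0$ and $p$, and reverses speeds. We say that \textbf{(L$j$)} holds if the reflected problem satisfies (R$j$). Thus (L1) means that $u_0\le p(0)$ with equality near $-\infty$. Condition (L3) means that $\mu^p<0$ and that $\sup u_0$ and $\liminf_{x\to-\infty}u_0(x)$ belong to $I^p$.

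\begin{theorem}\label{main}
Let $u_0$ satisfy one of {\rm(R1)--(R4)} and one of {\rm(L1)--(L4)}. Then the solution of \eqref{E} satisfies
\[
\Omega(u)=\M.
\]
If a minimal terrace $((p_i),(U_i,c_i))$ exists, there are also $\eta_1,\dots,\eta_N\in C^1([0,\infty))$ such that
\begin{itemize}
\item[(i)] $\eta_i'(t)\to0$ as $t\to\infty$;
\item[(ii)] $\eta_{i+1}(t)-\eta_i(t)\to\infty$ if $c_i=c_{i+1}$;
\item[(iii)] $\displaystyle\lim_{t\to\infty}\,\sup_{x\in\R}\Big|u(t,x)-\sum_{i=1}^N\big(U_i(t,x-\eta_i(t))-p_i(t)\big)\Big|=0$.
\end{itemize}
\end{theorem}

The combinations (R1)--(L1) and (R3)--(L3) are exactly the classes (H2) and (H3) of \cite{DM}. They give the following statement.

\begin{corollary}
The conclusions of Theorem \ref{main} hold in each of these cases:
\begin{itemize}
\item[(a)] $u_0$ lies between two translates of $p(0)\mathbf 1_{(-\infty,0]}$, and $f$ satisfies only the standing hypotheses;
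\item[(b)] $\mu^0<0$, $\mu^p<0$, the numbers $\inf u_0$ and $\limsup_{x\to\infty}u_0$ belong to $I^0$, and the numbers $\sup u_0$ and $\liminf_{x\to-\infty}u_0$ belong to $I^p$.
\end{itemize}
\end{corollary}

Conditions (R2) and (R4) reach degenerate extreme states as well. When $\mu^0=0$, the first admits every exponentially decaying tail if $c^0>0$. The second admits every nonnegative tail in the basin of $0$ if $c^0<0$.

\subsection{A Liouville theorem for steepest waves}
Theorem \ref{main} rests on the following result, which assumes nothing on the speed of the wave or on the stability of its limits.

\begin{theorem}\label{liouville}
Let $U$ be a steepest wave, and let $w$ be an entire solution such that, for some $L>0$,
\[
U(t,x+L)\le w(t,x)\le U(t,x-L)\quad\text{in }\R^2.
\]
Then $w$ is a translate of $U$.
\end{theorem}

For waves with linearly stable limits this is known; see \cite{Con} and \cite[Lemma 5.3]{DM}. Berestycki and Hamel \cite{BH} proved theorems of this type for autonomous bistable and monostable fronts. The first part of our proof adapts their sliding method and shows that $w$ is a wave. The second part, which we believe to be new, is an extrapolation argument. If $w$ were not a translate of $U$, its horizontal displacement from $U$ would be bounded, nondecreasing and nonconstant. Reversing the sign of this displacement, with a convex or concave correction, gives barriers for a wave that is steeper than $U$.

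\subsection{Failure of convergence for degenerate stable states}
The proof of (B) in \cite{DM} goes through the uniqueness of the wave with the limits and the speed of $U_i$. Our last result shows that this uniqueness is false in general.

\begin{theorem}\label{example}
For every $\omega\in(0,1/2)$ there is a nonlinearity satisfying the standing hypotheses, with $f_u$ locally $\omega$-H\"older continuous in $u$ uniformly in $t$, such that
\begin{itemize}
\item[(i)] $0$ and $p$ are asymptotically stable solutions of \eqref{ODE};
\item[(ii)] the minimal terrace consists of one standing wave $U_1$;
\item[(iii)] there are decreasing standing waves $V_s$, $0<s<s_0$, connecting $0$ to $p$, all lying between two translates of one wave, and none of which is a translate of another or of $U_1$.
\end{itemize}
\end{theorem}

The datum $V_s(0,\cdot)$ is monotone and has limits $p(0)$ and $0$, yet its solution does not approach the minimal terrace. So the theorem of \cite{Po} for stable extreme states does not extend to time-periodic $C^1$ nonlinearities. In particular, the strict inequalities $\mu^0,\mu^p<0$ in (R3), (L3) cannot be replaced by asymptotic stability, and $c^0<0<c^p$ in (R4), (L4) cannot be relaxed to $c^0\le0\le c^p$. Moreover, Theorem \ref{liouville} fails for waves that are not steepest.

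We do not treat all tails. In particular, we leave open slowly decaying data when $0$ is stable, $\mu^0=0$, and either $c^0>0$, or $c^0=0$ and $f$ is smoother than in Theorem \ref{example}. We also make no claim about rates of convergence.

\medskip
\noindent\textbf{Outline of the paper.}
Section 2 collects the facts that we quote and derives the equation for the displacement of a wave. Theorems \ref{liouville}, \ref{main} and \ref{example} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

\subsection{The solution with Heaviside data}\label{sec-H}
For $t>0$ we have $\hu_x<0$. For $\alpha\in(0,p(0))$ and $k\ge1$, define $a_k(\alpha)$ by $\hu(kT,a_k(\alpha))=\alpha$. The next proposition gathers Lemmas 3.1, 3.2, 3.4 and Theorem 1.10 of \cite{DM}, in the form in which they are proved there. Parts (i) and (ii) use only the standing hypotheses.

\begin{prop}[\cite{DM}]\label{known}
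\begin{itemize}
\item[(i)] As $k\to\infty$, $\hu(t+kT,x+a_k(\alpha))$ converges in $C^1_{loc}(\R^2)$ to an entire solution $w_\alpha$. It is the only element of $\M$ with value $\alpha$ at $(0,0)$, and it is steeper than every entire solution between $0$ and $p$.
\item[(ii)] Either $w_\alpha$ is a $T$-periodic solution of \eqref{ODE}, or it is a decreasing wave. In the second case $a_{k+1}(\alpha)-a_k(\alpha)\to cT$, where $c$ is its speed.
\item[(iii)] If a minimal terrace exists, then $\M$ consists of the $p_i$ and the translates of the $U_i$. Conclusions {\rm(ii)} and {\rm(iii)} of Theorem \ref{main} hold for $\hu$, with functions $\widehat\eta_i(t)=o(t)$ satisfying
\[
\widehat\eta_i(t)=a_k(U_i(0,0))-c_ikT+o(1),\qquad k=\lfloor t/T\rfloor .
\]
\end{itemize}
\end{prop}

Thus $\M$ consists of $0$, $p$ and the $w_\alpha$, and its waves are steepest. If $0<\alpha\in I^0$, then no periodic solution of \eqref{ODE} starts in $(0,\alpha]$. Hence $w_\alpha$ is a wave with lower limit $0$, and the lowest wave exists. By (i) it is unique up to translation.

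\subsection{Linear estimates}
A function on $\R^2$ is called uniformly H\"older if it is H\"older continuous on unit discs, with exponent and seminorm independent of the disc. Consider
\begin{equation}\label{linear}
\psi_t=(d_1\psi_y+d_2\psi)_y+d_0\psi\quad\text{in }\R^2,
\end{equation}
where the $d_j$ are bounded, $d_1$ and $d_2$ are uniformly H\"older, and $\inf d_1>0$.

\begin{lemma}\label{harnack}
Let $\psi\ge0$ be a bounded weak solution of \eqref{linear}, and let $K>T$.
\begin{itemize}
\item[(i)] There is $C$ such that $\psi(t',y')\le C\psi(t,y)$ whenever $T\le t-t'\le K$ and $|y-y'|\le K$.
\item[(ii)] If $\psi$ is $T$-periodic in $t$, this inequality holds for all $t,t'$ and $|y-y'|\le K$, and $|\psi_y|\le C\psi$. If also $\psi\not\equiv0$, then $\psi>0$, and $\log\psi$ and $\psi_y/\psi$ are uniformly H\"older.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the parabolic Harnack inequality \cite{AS}. Periodicity removes the restriction on the times. The interior estimates \cite[Chapter IV]{Li} bound the H\"older norms of $\psi$ and $\psi_y$ on a unit disc by the supremum of $\psi$ on a larger disc. That supremum is at most a constant times the infimum of $\psi$ on the unit disc.
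\end{proof}

\subsection{Displacing a wave}\label{sec-disp}
Let $\Phi$ be the profile of a decreasing wave with speed $c$. In the moving frame the equation reads
\begin{equation}\label{moving}
\mathcal P[W]:=W_t-W_{yy}-cW_y-f(t,W)=0 .
\end{equation}
Put $\phi=-\Phi_y>0$ and $\beta=\phi_y/\phi$. The function $\phi$ solves \eqref{linear} with $d_1=1$, $d_2=c$ and $d_0=f_u(t,\Phi)$. By Lemma \ref{harnack}, $\beta$ is bounded and uniformly H\"older, and the values of $\phi$ at points whose $y$-coordinates are a bounded distance apart are comparable.

For a bounded function $Y(t,y)$ with $\inf(1+Y_y)>0$, define $\Phi^Y$ by
\[
\Phi^Y\big(t,y+Y(t,y)\big)=\Phi(t,y).
\]
We call $Y$ the \textbf{displacement} of $\Phi^Y$. Each $\Phi^Y$ is strictly decreasing in space, and $Y_1\le Y_2$ if and only if $\Phi^{Y_1}\le\Phi^{Y_2}$. Using the level as a variable is classical for fronts; see \cite{FM2}.

\begin{lemma}\label{hodograph}
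If $Y\in C^{1,2}$, then $\mathcal P[\Phi^Y](t,y+Y)=\dfrac{\phi}{1+Y_y}\,\cN[Y]$, where
\[
\cN[Y]:=Y_t-cY_y-\frac{Y_{yy}}{(1+Y_y)^2}-\beta Y_y\Big(1+\frac1{1+Y_y}\Big).
\]
\end{lemma}

\begin{proof}
Let $W=\Phi^Y$ and $J=1+Y_y$. At the point $(t,y+Y)$,
\[
W_y=-\frac\phi J,\qquad W_{yy}=-\frac{\phi\beta}{J^2}+\frac{\phi Y_{yy}}{J^3},\qquad W_t=\Phi_t+\frac{\phi Y_t}J .
\]
Now substitute $f(t,W)=f(t,\Phi)=\Phi_t+\phi\beta+c\phi$.
\end{proof}

The operator $\cN$ has no term of order zero, and $f$ enters it only through $\beta$. This is why the stability of the limits of $\Phi$ plays no role in Section 3.

We will also use the standard fact that a $T$-periodic solution of \eqref{moving} lies between any ordered pair of bounded $T$-periodic sub- and supersolutions. Indeed, if $W$ is the solution starting from the subsolution, then $W(t+kT,y)$ is nondecreasing in $k$ and stays below the supersolution, so it converges to such a solution.

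\section{Trapped entire solutions: Proof of Theorem \ref{liouville}}

In this section we use the notation of Section \ref{sec-disp}. We first show that a trapped solution is a wave. Steepness is needed only afterwards.

\subsection{Periodicity and monotonicity}

\begin{lemma}\label{periodic}
Let $\Phi$ be the profile of any decreasing wave, and let $W$ be an entire solution of \eqref{moving} with
\begin{equation}\label{trapped}
\Phi(t,y+L)\le W(t,y)\le\Phi(t,y-L)\quad\text{in }\R^2 .
\end{equation}
Then $W$ is $T$-periodic in $t$, and $C^{-1}\phi\le-W_y\le C\phi$ for some $C>0$.
\end{lemma}

\begin{proof}
By \eqref{trapped} we have $|W-\Phi|\le C\phi$. The difference solves a linear equation with bounded coefficients, so the interior gradient estimate gives
\begin{equation}\label{grad}
|W_y|\le C\phi .
\end{equation}

Fix $k\in\{-1,0,1\}$. The inequality
\begin{equation}\label{slide}
W(t+kT,y+\sigma)\le W(t,y)\quad\text{in }\R^2
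\end{equation}
holds for $\sigma\ge2L$. Let $\sigma_*\ge0$ be the least number such that it holds for all $\sigma\ge\sigma_*$, and suppose that $\sigma_*>0$. The function
\[
D(t,y)=W(t,y)-W(t+kT,y+\sigma_*)\ge0
\]
solves an equation of the form \eqref{linear}. If $\inf D/\phi$ were positive, \eqref{grad} would give \eqref{slide} for all $\sigma$ slightly below $\sigma_*$. Hence $D(t_j,y_j)/\phi(t_j,y_j)\to0$ along some sequence.

Fix an integer $n$ with $n\sigma_*\ge2L+1$. The times $t_j-nT+ikT$, $0\le i<n$, lie in $[t_j-2nT,t_j-T]$. By Lemma \ref{harnack}(i),
\[
\sum_{i=0}^{n-1}D(t_j-nT+ikT,\,y_j+i\sigma_*)\le CD(t_j,y_j),
\]
with $C$ independent of $j$. The sum telescopes, and by \eqref{trapped} it equals
\begin{align*}
W(t_j-nT,y_j)&-W(t_j-nT+nkT,y_j+n\sigma_*)\\
&\ge\Phi(t_j,y_j+L)-\Phi(t_j,y_j+L+1)\ge C^{-1}\phi(t_j,y_j).
\end{align*}
This is a contradiction. Therefore \eqref{slide} holds for all $\sigma\ge0$. The cases $k=\pm1$, $\sigma=0$ give periodicity, and the case $k=0$ gives $\psi:=-W_y\ge0$.

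Finally, Lemma \ref{harnack}(ii) applies to $\psi$ and yields
\[
C\psi(t,y)\ge\int_{y-L-1}^{y+L+1}\psi(t,\cdot)\ge\Phi(t,y-1)-\Phi(t,y+1)\ge C^{-1}\phi(t,y).\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Let $\Phi$ be the profile of $U$, and put $W(t,y)=w(t,y+ct)$. By Lemma \ref{periodic}, $W$ is the profile of a decreasing wave with the same limits and speed as $U$. By the implicit function theorem, $W=\Phi^Z$ for a $T$-periodic function $Z\in C^{1,2}$ with $|Z|\le L$. Moreover, $\cN[Z]=0$. We prove that $Z$ is constant.

\smallskip
\textbf{Step 1:} estimates for $m:=Z_y$.

Suppose that $Z(t,y_1)>a>Z(t,y_2)$ with $y_1<y_2$. Then $\Phi(t,y_1)<W(t,y_1+a)$ and $\Phi(t,y_2)>W(t,y_2+a)$, which is impossible because $U$ is steepest. Hence $m\ge0$. With $\psi=-W_y$ we have
\begin{equation}\label{mformula}
1+m(t,y)=\frac{\phi(t,y)}{\psi(t,y+Z(t,y))},
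\end{equation}
so $m$ is bounded by Lemma \ref{periodic}. Taking the logarithmic derivative of \eqref{mformula} in $y$, and using that $\beta$ and $\psi_y/\psi$ are bounded, we see that $m_y$ is bounded. The equation $\cN[Z]=0$ reads
\begin{equation}\label{Zeq}
Z_t=d_1m_y+d_2m,\qquad d_1=\frac1{(1+m)^2},\quad d_2=c+\beta\,\frac{2+m}{1+m}.
\end{equation}
Thus $Z$ is Lipschitz in $\R^2$. By \eqref{mformula} and Lemma \ref{harnack}(ii), $m$ is uniformly H\"older, and so are $d_1$ and $d_2$. Differentiating \eqref{Zeq} in $y$ shows that $m$ is a nonnegative periodic weak solution of \eqref{linear} with $d_0=0$. Lemma \ref{harnack}(ii) and \eqref{Zeq} now give
\begin{equation}\label{key}
|m_y|+|Z_t|\le Cm .
\end{equation}

Since $\int_\R m\,dy\le2L$, it follows that $Z(t,\cdot)-Z(0,\cdot)$ is integrable. Hence the limits $Z(t,\pm\infty)$ do not depend on $t$. If they coincide, $Z$ is constant and we are done. Otherwise, after translating $W$, we may assume that
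\[
Z(t,-\infty)=0,\qquad Z(t,+\infty)=s>0 .
\]

\smallskip
\textbf{Step 2:} barriers with reversed displacement.

Let $g\in C^2([0,s])$ satisfy $-\eps_0\le g'\le0$, where $\eps_0=1/(2+2\sup m)$. Then $\frac12\le1+g'(Z)m\le1$, so $\Phi^{g(Z)}$ is defined. Subtracting $g'(Z)\cN[Z]=0$ from $\cN[g(Z)]$, we find
\begin{align*}
\cN[g(Z)]=-\frac{g''m^2}{(1+g'm)^2}
&+g'm_y\Big[\frac1{(1+m)^2}-\frac1{(1+g'm)^2}\Big]\\
&+g'\beta m\Big[\frac1{1+m}-\frac1{1+g'm}\Big].
\end{align*}
Both brackets are bounded in absolute value by $Cm$. By \eqref{key} there is $K>0$, independent of $g$, such that
\[
\Big|\cN[g(Z)]+\frac{g''m^2}{(1+g'm)^2}\Big|\le K|g'|m^2 .
\]
Since $(1+g'm)^{-2}\ge1$, we obtain $\cN[g(Z)]\ge0$ if $g''=Kg'$, and $\cN[g(Z)]\le0$ if $g''=-Kg'$. Take
\[
\overline g(z)=-\eps\,\frac{e^{Kz}-1}{e^{Ks}-1},\qquad
\underline g(z)=-\eps\,\frac{1-e^{-Kz}}{1-e^{-Ks}},
\]
with $\eps>0$ so small that both derivatives lie in $[-\eps_0,0]$. Both functions decrease from $0$ to $-\eps$ on $[0,s]$. The first is concave and the second is convex, so $\underline g\le\overline g$. By Lemma \ref{hodograph},
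\[
\underline W:=\Phi^{\underline g(Z)}\le\overline W:=\Phi^{\overline g(Z)}
\]
are a periodic subsolution and a periodic supersolution of \eqref{moving}.

\smallskip
\textbf{Step 3:} the contradiction.

Let $W^*$ be a periodic solution between $\underline W$ and $\overline W$. It is the profile of a wave with the same limits and speed as $U$. Choose $y_1<y_2$ such that
\[
\underline g(Z(0,y_1))>-\eps/2>\overline g(Z(0,y_2)).
\]
This is possible because both displacements tend to $0$ at $-\infty$ and to $-\eps$ at $+\infty$. Then
\begin{gather*}
\Phi(0,y_1)<\underline W(0,y_1-\eps/2)\le W^*(0,y_1-\eps/2),\\
\Phi(0,y_2)>\overline W(0,y_2-\eps/2)\ge W^*(0,y_2-\eps/2).
\end{gather*}
So $\Phi$ is not steeper than $W^*$, contrary to the hypothesis.
\end{proof}

\section{Convergence of front-like solutions: Proof of Theorem \ref{main}}

Throughout this section, $u_0$ satisfies the hypotheses of Theorem \ref{main}. Comparison with solutions of \eqref{ODE} shows that $u$ is global and bounded. We first trap $u$ asymptotically between two translates of $\hu$, and then apply Theorem \ref{liouville}.

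\subsection{Comparison with the Heaviside solution}

\begin{prop}\label{trap}
There is $L>0$ such that, uniformly in $x$ as $t\to\infty$,
\begin{equation}\label{trapeq}
\hu(t,x+L)-o(1)\le u(t,x)\le\hu(t,x-L)+o(1).
\end{equation}
\end{prop}

For data satisfying (R1) and (L1), this is just the comparison principle. In general we use barriers in the manner of Fife and McLeod \cite{FM}, with an exponential weight as in \cite{Ro}. As in \cite[Lemma 5.2]{DM}, they are built on $\hu$. The difference is that we correct $\hu$ only near the levels $0$ and $p$, so the intermediate platforms play no role.

\begin{proof}
By the reflection \eqref{reflect}, it suffices to prove the upper bound.

\smallskip
\textbf{Step 1:} the correction terms.

Suppose that (R2), (R3) or (R4) holds. Let $\lambda$ be the given exponent in case (R2), and let $\lambda=0$ in case (R3). In case (R4) we have $\mu^0\le0$, and we take $\lambda=c^0/2<0$. In each case there is $\kappa>0$ with
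\[
\lambda^2-c^0\lambda+\mu^0\le-4\kappa .
\]
Write the lowest wave as $w_\alpha=\Phi(t,x-c^0t)$. By Proposition \ref{known}, there is $\gamma\in C^1$ with $\gamma(kT)=a_k(\alpha)$ and $\gamma'(t)\to c^0$. Then $\hu(t,\gamma(t)+\cdot)-\Phi(t,\cdot)\to0$ in $C^1_{loc}(\R)$.

Fix $\delta>0$ with $4\delta<\min_t\Phi(t,-\infty)$ and $|f_u(t,v)-f_u(t,0)|\le\kappa$ for $|v|\le2\delta$. There are $\tau_0\ge T$ and $\ell,\rho>0$ such that, for $t\ge\tau_0$, we have $|\lambda(\gamma'-c^0)|\le\kappa$ and
\begin{equation}\label{zone}
\begin{aligned}
\hu(t,x)\le2\delta&\ \Longrightarrow\ x\ge\gamma(t)-\ell,\\
\delta\le\hu(t,x)\le2\delta&\ \Longrightarrow\ x\le\gamma(t)+\ell\ \text{ and }\ \hu_x(t,x)\le-\rho .
\end{aligned}
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. For $q\in\{0,p\}$, let
\[
b^q(t)=\exp\int_0^t\big(f_u(s,q(s))-\mu^q\big)\,ds,
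\]
which is $T$-periodic. For a multiple $\tau\ge\tau_0$ of $T$, for $\eps>0$ and for $t\ge\tau$, put
\[
r^0=\eps\,b^0(t)\,e^{-\lambda(x-\gamma(t))-\kappa(t-\tau)},\qquad R^0=\chi(\hu)\,r^0 .
\]
Then
\begin{equation}\label{req}
r^0_t-r^0_{xx}-f_u(t,0)r^0=(\lambda\gamma'-\lambda^2-\mu^0-\kappa)\,r^0\ge2\kappa r^0 .
\end{equation}
In case (R1) we put $R^0=0$.

In case (L3) we put
\[
r^p=\eps\,b^p(t)\,e^{-\kappa(t-\tau)},\qquad R^p=\chi(p-\hu)\,r^p .
\]
Here we use the highest wave, and choose $\kappa,\delta,\rho,\tau_0$ so that the facts above also hold at the level $p$, with $\lambda=0$. In cases (L1), (L2) and (L4) we put $R^p=0$. Since $4\delta<\min p$, the two corrections have disjoint supports.

\smallskip
\textbf{Step 2:} the supersolution.

Let $R=R^0+R^p$, $S=\hu+R$ and $\sigma(t)=M\eps\int_\tau^te^{-\kappa(s-\tau)}ds$. For $a\in\R$, consider $\overline u(t,x)=S(t,x-a-\sigma(t))$. The quantity $\overline u_t-\overline u_{xx}-f(t,\overline u)$ is the value at $(t,x-a-\sigma(t))$ of
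\[
\mathcal E=-\sigma'(\hu_x+R_x)+R_t-R_{xx}-f_u(t,\widetilde u)R,
\]
where $\widetilde u$ lies between $\hu$ and $\hu+R$. Outside the supports of the corrections, $\mathcal E=-\sigma'\hu_x\ge0$. In the rest of this step, constants do not depend on $\tau$, $a$ or $\eps$.

Consider a zone where a cutoff varies, that is, $\delta\le\hu\le2\delta$ for $R^0$, or $\delta\le p-\hu\le2\delta$ for $R^p$. By \eqref{zone} and the boundedness of $\hu_x$ and $\hu_t-\hu_{xx}$, the quantities $R$, $R_x$ and $R_t-R_{xx}$ are $O(\eps e^{-\kappa(t-\tau)})$ there. Thus
\[
\mathcal E\ge\eps e^{-\kappa(t-\tau)}\big(M(\rho-C\eps)-C\big),
\]
with $C$ independent of $M$. This is nonnegative if $M=2C/\rho$ and $\eps$ is small.

Where $\hu<\delta$ and $R=r^0\le\delta$, \eqref{req} gives $\mathcal E\ge(\lambda\sigma'+\kappa)r^0$. This is nonnegative if $|\lambda|M\eps\le\kappa$. The same argument applies where $p-\hu<\delta$. If $\lambda\ge0$, then \eqref{zone} shows that $r^0\le C\eps e^{-\kappa(t-\tau)}\le\delta$ wherever $\hu\le2\delta$. So, except in case (R4), $\overline u$ is a supersolution for $t\ge\tau$ and small $\eps$.

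In case (R4), $r^0$ grows with $x$ and must be truncated. Let $h$ be the $T$-periodic function that solves \eqref{ODE} on $[0,T)$, where $h(0)\in I^0$ is positive and so small that $h<\delta$. As $h(T-)<h(0)$, its jumps are upward, so $h$ is a supersolution. Increasing $\tau_0$, choose $\ell'\ge\ell$ such that $\hu<\frac12\inf h$ for $x\ge\gamma(t)+\ell'$ and $t\ge\tau_0$. For small $\eps$ we have $r^0<\frac12\inf h$ for $x\le\gamma(t)+\ell'$. Hence $S<h$ on the curve $x=\gamma(t)+\ell'$. To the right of this curve we replace $S$ by $\min\{S,h\}$. Wherever the original $S$ is kept and $\hu<\delta$, we have $r^0\le\delta$. So $\overline u$ is a bounded generalized supersolution in this case too.

We now fix $\eps$. Note that $S\ge\hu$ in all cases.

\smallskip
\textbf{Step 3:} ordering at time $\tau$.

In cases (R3) and (R4), \eqref{zone} gives $S(\tau,\cdot)\ge\eps'$, with $\eps'>0$ independent of $\tau$. In case (L3), $S(\tau,-\infty)=p(0)+\eps$. The quantities $\sup_xu(t,x)$ and $\limsup_{x\to\infty}u(t,x)$ are bounded above by the solutions of \eqref{ODE} starting from $\sup u_0$ and $\limsup_{x\to\infty}u_0$, respectively. We can therefore fix $\tau$ so large that
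\begin{gather*}
\limsup_{x\to\infty}u(\tau,x)<\eps'\quad\text{in cases (R3), (R4)},\\
\sup_xu(\tau,x)<p(0)+\eps\quad\text{in case (L3)}.
\end{gather*}
We claim that
\begin{equation}\label{order}
u(\tau,x)\le S(\tau,x-a)\quad\text{for all $x\in\R$, if $a$ is large.}
\end{equation}
We use that a nonnegative difference of two bounded solutions is comparable, at time $\tau$, to the solution of the heat equation with the same datum. Put $E(s)=\int_s^\infty e^{-y^2/4\tau}dy$. For $d\ge0$,
\begin{equation}\label{gauss}
E(s+d)\le e^{-(2sd+d^2)/4\tau}E(s).
\end{equation}

First we find $X$ such that \eqref{order} holds for $x\ge X$ and all large $a$. In cases (R3) and (R4) this is immediate. In case (R2) it follows from
\[
u(\tau,x)\le Ce^{-\lambda x},\qquad S(\tau,x)\ge C^{-1}\min\{1,e^{-\lambda x}\}.
\]
In case (R1) we have $u(\tau,x)\le CE(x-a_0)$ for some $a_0$, and $\hu(\tau,x)\ge C^{-1}E(x)$. By \eqref{gauss}, if $X$ is large then $u(\tau,x)\le\hu(\tau,x-X)$ for $x\ge X$. Since $\hu$ is decreasing, every $a\ge X$ works.

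Now let $x\le X$. In case (L3), $S(\tau,x-a)\to p(0)+\eps$ uniformly as $a\to\infty$, which suffices. In the other cases $u_0\le p(0)$, and $\limsup_{x\to\infty}u_0<p(0)$. Hence, for some $a_0$,
\[
p(0)-u(\tau,x)\ge C^{-1}E(a_0-x),\qquad p(0)-\hu(\tau,x-a)\le CE(a-x).
\]
By \eqref{gauss}, $u(\tau,x)\le\hu(\tau,x-a)$ for $x\le X$ and large $a$. This proves \eqref{order}.

\smallskip
\textbf{Step 4:} conclusion.

The comparison principle gives $u\le\overline u$ for $t\ge\tau$. Put $L=a+\sigma(\infty)$. Except in case (R4), $S-\hu\to0$ uniformly, and the upper bound in \eqref{trapeq} follows.

In case (R4), the same reasoning applies along any sequence $(t_j,x_j)$ with $t_j\to\infty$ and $x_j-\gamma(t_j)$ bounded above. If instead $x_j-\gamma(t_j)\to\infty$, then any limit $w$ of $u(\cdot+\lfloor t_j/T\rfloor T,\cdot+x_j)$ satisfies $w\le h$ in $\R^2$. In particular $w(-kT,\cdot)\le h(0)\in I^0$ for all $k$. Comparison with \eqref{ODE} and the limit $k\to\infty$ give $w\le0$. Hence $\limsup_ju(t_j,x_j)\le0$, which completes the proof.
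\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any integers $k_j\to\infty$ and any $x_j\in\R$. Along a subsequence, $u(t+k_jT,x+x_j)$ and $\hu(t+k_jT,x+x_j)$ converge to some $w\in\Omega(u)$ and $\widehat w\in\M$. By \eqref{trapeq},
\[
\widehat w(t,x+L)\le w(t,x)\le\widehat w(t,x-L).
\]
If $\widehat w$ does not depend on $x$, then $w=\widehat w$. Otherwise $\widehat w$ is a steepest wave, and $w$ is a translate of it by Theorem \ref{liouville}. Every element of $\Omega(u)$, and every element of $\M$, occurs in such a pair. Both sets are invariant under translation, so $\Omega(u)=\M$.

Suppose now that a minimal terrace exists. Put $a_{i,k}=a_k(U_i(0,0))$, so that $\hu(t+kT,x+a_{i,k})\to U_i(t,x)$. By \eqref{trapeq}, for large $k$ there is $b_{i,k}$ with
\[
u(kT,b_{i,k})=U_i(0,0),\qquad|b_{i,k}-a_{i,k}|\le L+1 .
\]
By the first part of the proof, every limit of $u(t+kT,x+b_{i,k})$ is a translate of $U_i$. It takes the value $U_i(0,0)$ at the origin, so it equals $U_i$. Thus
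\begin{equation}\label{local}
u(t+kT,x+b_{i,k})\to U_i(t,x)\quad\text{locally uniformly.}
\end{equation}
The sequence $b_{i,k+1}-b_{i,k}$ is bounded. Each of its limit points $l$ satisfies $U_i(T,l)=U_i(0,0)$, that is, $l=c_iT$. We can therefore choose $\eta_i\in C^1$ with $\eta_i'\to0$ and $\eta_i(kT)=b_{i,k}-c_ikT$ for large $k$. By Proposition \ref{known}(iii), $\eta_i-\widehat\eta_i$ is bounded. This gives (i) and (ii), and shows that the positions $\xi_i(t)=c_it+\eta_i(t)$ satisfy $\xi_{i+1}-\xi_i\to\infty$.

To prove (iii), let $t_j\to\infty$ and $x_j\in\R$. After passing to a subsequence, there are two cases. In the first, $x_j-\xi_i(t_j)$ is bounded for some $i$. Then the sum in (iii) equals $U_i(t_j,x_j-\eta_i(t_j))+o(1)$, and so does $u(t_j,x_j)$ by \eqref{local}. In the second, each $x_j-\xi_i(t_j)$ tends to $+\infty$ or $-\infty$. Then the sum equals $p_i(t_j)+o(1)$ for some $i$. By Proposition \ref{known}(iii) the same is true of $\hu(t_j,x_j\pm L)$, and hence of $u(t_j,x_j)$ by \eqref{trapeq}.
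\end{proof}

\section{A continuum of standing waves: Proof of Theorem \ref{example}}

We prescribe a standing wave with oscillating tails and read off $f$ from it. The oscillation creates a mean drift in the operator $\cN$, an effect known in physics as stochastic Stokes drift \cite{JL}. The constants are chosen so that this drift permits nonconstant bounded displacements while $0$ and $p$ remain stable.

\subsection{The nonlinearity}
Choose $\nu\in(1,6/5]$ with $1/(2\nu)\ge\omega$. Let $T=\pi/4$ and write $\theta=y+8t$. Let $\phi(t,y)$ be smooth, positive, $T$-periodic in $t$ and even in $y$, with
\[
\phi(t,y)=y^{-\nu}\exp\big(4y^{-1/2}\sin\theta\big)\quad\text{for }y\ge1 .
\]
Put $\Phi(t,y)=\int_y^\infty\phi(t,\cdot)$ and $p(t)=\Phi(t,-\infty)$. Define $f$ for $0<u<p(t)$ by
\[
f(t,\Phi(t,y))=\Phi_t(t,y)-\Phi_{yy}(t,y).
\]
Set $f=-u^3$ for $u\le0$, and $f=p'(t)-(u-p(t))^3$ for $u\ge p(t)$. Since $\Phi(t,-y)=p(t)-\Phi(t,y)$, the equation is invariant under \eqref{reflect}. So it suffices to examine $f$ near $u=0$.

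\begin{lemma}
The function $f$ satisfies the standing hypotheses, and $f_u$ is locally H\"older continuous in $u$ with exponent $1/(2\nu)$, uniformly in $t$. The solutions $0$ and $p$ of \eqref{ODE} are asymptotically stable.
\end{lemma}

\begin{proof}
The function $f$ is smooth for $0<u<p(t)$, and
\[
f_u(t,\Phi)=d(t,y):=(\phi_t-\phi_{yy})/\phi .
\]
For $y\ge1$ we have $|d|+|d_y|\le Cy^{-1/2}$. Hence $f$ and $f_u$ tend to $0$ uniformly as $u\downarrow0$. Also $f_t(t,\Phi)=\Phi_{tt}-\Phi_{tyy}-d\,\Phi_t$ is bounded, so $f$ is locally Lipschitz. For $1\le y<y'$ and $\zeta=\min\{1,y'-y\}$,
\[
|d(t,y)-d(t,y')|\le Cy^{-1/2}\zeta,\qquad\Phi(t,y)-\Phi(t,y')\ge C^{-1}y^{-\nu}\zeta .
\]
These two bounds give the H\"older estimate.

Stability of $0$ from below is clear. A function $h(t)=\Phi(t,y(t))$ solves \eqref{ODE} exactly when $y'=-\beta(t,y)$, where
\begin{equation}\label{beta}
\beta=\phi_y/\phi=4y^{-1/2}\cos\theta-\nu y^{-1}+O(y^{-3/2})\quad\text{as }y\to\infty .
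\end{equation}
For $H=y+\frac12y^{-1/2}\sin\theta+\frac1{16}y^{-1}\sin2\theta$ we compute
\[
H_t-\beta H_y=\frac{\cos2\theta+\nu-2\cos^2\theta}y+O(y^{-3/2})=\frac{\nu-1}y+O(y^{-3/2}).
\]
This is positive for large $y$, and $H-y\to0$ as $y\to\infty$. So if $y(0)$ is large, then $y(t)$ remains large and tends to $\infty$. Hence $0$ is asymptotically stable from above.
\end{proof}

By construction, $\Phi$ is a decreasing standing wave connecting $0$ to $p$. We use the operator $\cN$ associated with it, with $c=0$.

\subsection{Construction of the waves}

\begin{lemma}\label{G}
There are $y_*>0$ and a smooth, bounded, positive, $T$-periodic function $G$ on $\R^2$ such that $|G_y|\le\frac12$, $G(t,+\infty)=0$, $s_0:=\inf_{y\le y_*}G>0$, and $\cN[-G]\le0$ for $y\ge y_*$.
\end{lemma}

\begin{proof}
For large $y$ let
\[
G=y^{-1/2}+y^{-2}g_1(\theta)+y^{-5/2}g_2(\theta),
\]
with smooth $2\pi$-periodic functions $g_1,g_2$. Then $G_y=O(y^{-3/2})$ and $G_{yy}=O(y^{-2})$, so
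\[
-\cN[-G]=G_t-G_{yy}-2\beta G_y+O(y^{-7/2}).
\]
By \eqref{beta}, this equals
\[
y^{-2}\big(8g_1'-g_1''+4\cos\theta\big)
+y^{-5/2}\big(8g_2'-g_2''-8g_1'\cos\theta-\tfrac34-\nu\big)+O(y^{-3}).
\]
The choice $g_1=-\frac4{65}(\cos\theta+8\sin\theta)$ cancels the first bracket. The mean of $-8g_1'\cos\theta$ is then $\frac{128}{65}$. Hence the equation
\[
8g_2'-g_2''=8g_1'\cos\theta+\tfrac{128}{65}
\]
has a periodic solution $g_2$. With it, the second bracket equals
\[
\tfrac{128}{65}-\tfrac34-\nu\ge\tfrac{128}{65}-\tfrac{39}{20}>0 .
\]
Thus $\cN[-G]<0$ for $y\ge y_*$, if $y_*$ is large. On $[y_*-1,y_*]$ we join $G$ to the constant $y_*^{-1/2}$ by a cutoff, and we keep this constant further to the left. For large $y_*$ the remaining properties hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Part (i) and the regularity of $f$ have been proved.

Each $w_\alpha$ is steeper than $\Phi$, so it cannot be independent of $x$. Hence $0$ and $p$ are the only elements of $\M$ that do not depend on $x$. The limits of the wave $w_\alpha$ belong to $\M$, which is closed and invariant under translation. So $w_\alpha$ connects $0$ to $p$. By Proposition \ref{known}(i), all the $w_\alpha$ are translates of one wave $U_1$, which forms a minimal terrace. The reflection \eqref{reflect} preserves $\M$ and reverses speeds, so $U_1$ is standing. This proves (ii).

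For $0<s<s_0$ define
\[
\underline Y(t,y)=\max\{0,\,s-G(t,y)\},\qquad\overline Y(t,y)=\min\{s,\,G(t,-y)\}.
\]
Both take values in $[0,s]$. Moreover, $\underline Y=0$ for $y\le y_*$ and $\overline Y=s$ for $y\ge-y_*$. Hence $\underline Y\le\overline Y$.

We have $\Phi^{\underline Y}=\max\{\Phi,\Phi^{s-G}\}$. The second function realizes the maximum only where $s\ge G$, hence only at levels with $y>y_*$. There $\cN[s-G]=\cN[-G]\le0$. So $\Phi^{\underline Y}$ is a generalized subsolution. Since $\beta$ is odd in $y$,
\[
\cN[G(t,-\cdot)](t,y)=-\cN[-G](t,-y)\ge0\quad\text{for }y\le-y_* .
\]
In the same way, then, $\Phi^{\overline Y}$ is a generalized supersolution.

Let $V_s$ be a periodic solution between $\Phi^{\underline Y}$ and $\Phi^{\overline Y}$. It lies between $\Phi$ and $\Phi(t,\cdot-s_0)$, so by Lemma \ref{periodic} it is a decreasing standing wave. Its displacement $Z_s$ satisfies $\underline Y\le Z_s\le\overline Y$, and therefore
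\[
Z_s(t,+\infty)-Z_s(t,-\infty)=s .
\]
A translation only adds a constant to the displacement. Hence the $V_s$ are not translates of one another or of $\Phi$. Finally, $\Phi$ lies between two translates of $V_s$. By Theorem \ref{liouville}, $V_s$ is not steepest, so it is not a translate of $U_1$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} N. D. Alikakos, P. W. Bates and X. Chen, Periodic traveling waves and locating oscillating patterns in multidimensional domains, \emph{Trans. Amer. Math. Soc.} 351 (1999), 2777--2805.

\bibitem{AS} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.

\bibitem{BH} H. Berestycki and F. Hamel, Generalized travelling waves for reaction-diffusion equations, \emph{Contemp. Math.} 446 (2007), 101--123.

\bibitem{Con} B. Contri, Pulsating fronts for bistable on average reaction-diffusion equations in a time periodic environment, \emph{J. Math. Anal. Appl.} 437 (2016), 90--132.

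\bibitem{DM} W. Ding and H. Matano, Dynamics of time-periodic reaction-diffusion equations with front-like initial data on $\R$, \emph{SIAM J. Math. Anal.} 52 (2020), 2411--2462; arXiv:1909.12480.

\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano, Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations, \emph{Trans. Amer. Math. Soc.} 366 (2014), 5541--5566.

\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Rational Mech. Anal.} 65 (1977), 335--361.

\bibitem{FM2} P. C. Fife and J. B. McLeod, A phase plane discussion of convergence to travelling fronts for nonlinear diffusion, \emph{Arch. Rational Mech. Anal.} 75 (1981), 281--314.

\bibitem{GM} T. Giletti and H. Matano, Existence and uniqueness of propagating terraces, \emph{Commun. Contemp. Math.} 22 (2020), 1950055.

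\bibitem{GR} T. Giletti and L. Rossi, Stability of propagating terraces in spatially periodic multistable equations in $\R^N$, arXiv:2503.07128.

\bibitem{JL} K. M. Jansons and G. D. Lythe, Stochastic Stokes drift, \emph{Phys. Rev. Lett.} 81 (1998), 3136--3139.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Po} P. Pol\'a\v cik, Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\R$, \emph{Mem. Amer. Math. Soc.} 264 (2020), no.~1278.

\bibitem{Ro} F. Rothe, Convergence to pushed fronts, \emph{Rocky Mountain J. Math.} 11 (1981), 617--633.

\bibitem{SS} W. Shen and Z. Shen, Stability, uniqueness and recurrence of generalized traveling waves in time heterogeneous media of ignition type, \emph{Trans. Amer. Math. Soc.} 369 (2017), 2573--2613.

\bibitem{WW} Y.-H. Wang and Z.-C. Wang, Propagating terrace and asymptotic profile to time-periodic reaction-diffusion equations, arXiv:1901.05143.

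\end{thebibliography}

\end{document}
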